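# A short proof of the spectral gap of the pinned XXZ ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Nachtergaele and Spitzer proved that a magnetic field at one site of the ferromagnetic spin-½ XXZ chain pins a kink or a droplet: the ground state is unique, and the gap above it is uniform in the length. We give a short, self-contained proof. We cut the chain at the field, square the Hamiltonian of each half, and add the two inequalities. One argument covers all their cases and every spin. The resulting bound is explicit, and it is exact for a subcritical axial field. Separately, we give a short proof of the martingale inequality on which the original argument rests.

## 1. The result

Fix a spin $j\in\{\frac12,1,\frac32,\dots\}$ and an anisotropy $\Delta>1$. Put
$$A=\sqrt{1-\Delta^{-2}},\qquad q=\sqrt{(1-A)/(1+A)},$$
so that $q+q^{-1}=2\Delta$. On the chain $\{1,\dots,b\}$, take boundary signs $\tau_L,\tau_R\in\{\pm1\}$ and a field $B\in\mathbb R^3$ at a site $y$. The Hamiltonian is
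$$
H=\sum_{x=1}^{b-1}\Big[j^2-S^3_xS^3_{x+1}-\Delta^{-1}\big(S^1_xS^1_{x+1}+S^2_xS^2_{x+1}\big)\Big]-jA\big(\tau_LS^3_1+\tau_RS^3_b\big)+B\cdot S_y .
$$
The signs $(+,-)$ give the kink Hamiltonian of [CNS]. The signs $(+,+)$ give its droplet Hamiltonian minus the constant $2j^2A$. By the *gap* we mean the difference between the two lowest eigenvalues, counted with multiplicity.

### Previous results

Without the field, the kink ground states were found in [ASW, GW]. The gap above them was computed for $j=\frac12$ in [KN] and proved positive for every $j$ in [KNS].

With the field, Contucci, Nachtergaele and Spitzer found the ground states for every $j$. Their main result [CNS, Propositions III.4, III.6, III.8] is that, for $j=\frac12$, the unique ground state has a gap bounded below independently of $b$ in each of three cases:

1. signs $(+,-)$ and $(B_1,B_2)\ne0$;
2. signs $(+,+)$ and $(B_1,B_2)\ne0$;
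3. signs $(+,+)$, $B_1=B_2=0$ and $B_3<A$.

For uniqueness they use the known ground space and gap of the unpinned chain. For the gap they use Nachtergaele's martingale inequality ([N], [CNS, Theorem III.2]). They choose a central block whose size depends on the field, grow it alternately on both sides, and estimate ground-space overlaps in each case. The final bound contains the gap of the central block, which they compute for certain blocks of two or three sites.

Spitzer and Starr [SS] later sharpened the martingale inequality. Rozmán, Molnár and Schuch [RMS] recently simplified the gap proof for parent Hamiltonians of translation-invariant matrix product states. I know of no later proof for the pinned chain.

### Statement

Define the effective field and its strength by
$$F=B-jA(\tau_L+\tau_R)\,(0,0,1),\qquad \mu=|F|.$$
Each of the three cases satisfies the *pinning condition*
$$\mu>\max(\tau_LF_3,\tau_RF_3).\tag{P}$$
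Under (P) we have $\mu>0$ and
$$p:=\frac12\Big(1+\frac{A}{\mu}\max(\tau_LF_3,\tau_RF_3)\Big)\in\Big[\frac{1-A}2,\frac{1+A}2\Big).$$
Choose any $t$ with $p<t<\frac{1+A}2$. Then
$$\gamma:=1-t-\frac1{4\Delta^2t}=\frac1t\Big(\frac{1+A}2-t\Big)\Big(t-\frac{1-A}2\Big)>0.\tag{1}$$

We identify spin $j$ with the symmetric subspace of $(\mathbb C^2)^{\otimes2j}$. Write $\tau=\tau_L$ to the left of $y$ and $\tau=\tau_R$ to the right. For a unit vector $\chi\in\mathbb C^2$, let $\chi_x$ be the normalization of $\operatorname{diag}(1,q^{\tau|x-y|})\chi$, and put
$$\Omega(\chi)=\bigotimes_{x=1}^b\chi_x^{\otimes2j}.$$

**Theorem 1.** *Assume (P). Let $\chi$ be a unit eigenvector of the spin-½ matrix $F\cdot S$ with eigenvalue $-\mu/2$. For every $j$, $b$ and $y$, the vector $\Omega(\chi)$ is the unique ground state of $H$. Its energy is $-j\mu$, and the gap is at least*
$$g=\min\Big\{2j\gamma,\ \mu\,\frac{t-p}{t+p}\Big\}>0.$$

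The number $g$ does not depend on $b$ or $y$, so the theorem contains all three cases above.

### What is new

The main contribution is the proof in Section 2. It needs no martingale inequality, no central block, no case distinction and no earlier result on the XXZ chain. It also extends the gap theorem to all spins and gives an explicit bound for every pinning field. Section 3 shows that (P) is necessary and that the bound is exact in case 3. This settles a conjecture of [CNS] on the value of that gap.

The individual tools are classical. Squaring a frustration-free Hamiltonian goes back to Knabe [Kn] and to Fannes, Nachtergaele and Werner [FNW]; Kassabov [Ka] treats unequal angles between subspaces. Cutting at $y$ was used in [St, CNS] to find droplet ground states. The representation of spin $j$ by a spin-½ ladder is used in [KNS]. The observation here is that squaring works once the chain has been cut, and that the two halves can then be rejoined because their ground-space projections commute.

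## 2. Proof of Theorem 1

Call the intervals $[1,y]$ and $[y,b]$ the *arms*. Orient each bond $(x,x')$ away from $y$ and put
$$h_{xx'}=j^2-S^3_xS^3_{x'}-\Delta^{-1}\big(S^1_xS^1_{x'}+S^2_xS^2_{x'}\big)+\tau jA\,(S^3_x-S^3_{x'}).\tag{2}$$
Let $K$ be the sum of all the $h_{xx'}$. The last term of (2) telescopes along each arm, so
$$H=K+F\cdot S_y.$$
In Steps 1–3 the spins are ½, with $F$, $p$ and $t$ kept as fixed above. Step 4 returns to spin $j$.

**Step 1: three local facts.** For spin ½ we have $F\cdot S_y=\mu(n-\frac12)$, where $n=1-|\chi\rangle\langle\chi|$ acts at $y$. The operator (2) is the projection onto
$$\xi=\alpha\,|{\uparrow\downarrow}\rangle-\beta\,|{\downarrow\uparrow}\rangle,\qquad \alpha=\sqrt{\tfrac{1+\tau A}2},\quad\beta=\sqrt{\tfrac{1-\tau A}2}.$$
Note that $\alpha\beta=1/(2\Delta)$ and $\beta/\alpha=q^\tau$. Fix one arm, and number its bond projections $h_1,\dots,h_m$ outward from $y$.

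(a) We have $\|nh_1\|^2=\langle\xi,(n\otimes1)\xi\rangle=\frac12+(\alpha^2-\beta^2)\frac{F_3}{2\mu}\le p$.

(b) On three consecutive sites, $h_k(v\otimes\xi)=-\alpha\beta\,\xi\otimes v$ for every $v\in\mathbb C^2$, as one checks on $v={\uparrow},{\downarrow}$. Hence $\|h_kh_{k+1}\|=1/(2\Delta)$.

(c) For $u\neq0$, the number $\langle\xi,u\otimes v\rangle=\alpha u_\uparrow v_\downarrow-\beta u_\downarrow v_\uparrow$ vanishes exactly when $v$ is a multiple of $\operatorname{diag}(1,q^\tau)u$. Thus $n\psi=0$ puts site $y$ in the state $\chi$, and each further equation $h_k\psi=0$ fixes the state of the next site. The projection onto the common kernel of $n,h_1,\dots,h_m$ is therefore
$$G_{\rm arm}=\prod_{x\in{\rm arm}}|\chi_x\rangle\langle\chi_x|.$$

**Step 2: square one arm.** Put
$$T=\lambda n+h_1+\dots+h_m,\qquad \lambda=\frac{\gamma t}{t-p}.$$
Given a vector $\psi$, let $u_0=\|n\psi\|$ and $u_k=\|h_k\psi\|$, with $u_k=0$ for $k>m$.

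Expand $\|T\psi\|^2$. Non-consecutive terms of $T$ act on disjoint sites, so their products are nonnegative. For consecutive terms use (a), (b) and the bound $|\langle P\psi,Q\psi\rangle|\le\|PQ\|\,\|P\psi\|\,\|Q\psi\|$, valid for any two orthogonal projections. This gives
$$
\begin{aligned}
\|T\psi\|^2&\ge\lambda^2u_0^2+\sum_{k\ge1}u_k^2-2\big(\lambda\sqrt p\,u_0\big)u_1-\sum_{k\ge1}2\Big(\frac{u_k}{2\Delta}\Big)u_{k+1}\\
&\ge\lambda^2\Big(1-\frac pt\Big)u_0^2+\Big(1-t-\frac1{4\Delta^2t}\Big)\sum_{k\ge1}u_k^2\\
&=\gamma\,\langle\psi,T\psi\rangle .
\end{aligned}
$$
The second line applies $2vw\le v^2/t+tw^2$ to each cross term. So every nonzero eigenvalue of $T$ is at least $\gamma$. By (c), this says
$$T\ge\gamma\,(1-G_{\rm arm}).\tag{3}$$

**Step 3: add the two arms.** By (c), the projections $G_L$ and $G_R$ of the two arms commute, and $G=G_LG_R$ projects onto $\bigotimes_x\chi_x$. Both vanish on the range of $n$. Hence
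$$(1-G_L)+(1-G_R)=(1-G)+(1-G_L)(1-G_R)\ge(1-G)+n.$$
Adding the two copies of (3) gives $K+2\lambda n\ge\gamma(1-G)+\gamma n$, that is,
$$\frac1\gamma\,K+\frac{t+p}{t-p}\,n\ \ge\ 1-G.\tag{4}$$
Since $H+\mu/2=K+\mu n$, this proves the theorem for $j=\frac12$.

**Step 4: arbitrary spin.** Write $S_x=\sum_{r=1}^{2j}S_{(x,r)}$ as a sum of spins ½. By (2),
$$h_{xx'}=\sum_{r,r'=1}^{2j}h_{(x,r)(x',r')},$$
where the terms on the right are the spin-½ bond projections. A vector $\psi$ of the spin-$j$ chain is symmetric at each site, so these $(2j)^2$ terms all have the same expectation in $\psi$. Let $K_r,n_r,G_r$ be the operators $K,n,G$ of the $r$-th spin-½ chain. Then
$$\langle\psi,K\psi\rangle=2j\sum_r\langle\psi,K_r\psi\rangle,\qquad F\cdot S_y+j\mu=\mu\sum_rn_r.\tag{5}$$
By (4), and because the projections $G_r$ commute,
$$
\langle\psi,(H+j\mu)\psi\rangle=\sum_r\langle\psi,(2jK_r+\mu n_r)\psi\rangle\ \ge\ g\sum_r\langle\psi,(1-G_r)\psi\rangle\ \ge\ g\,\Big\langle\psi,\Big(1-\prod_rG_r\Big)\psi\Big\rangle .
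$$
The product $\prod_rG_r$ projects onto $\Omega(\chi)$, and the first sum vanishes at $\psi=\Omega(\chi)$. This proves the theorem. ∎

**Why the cut matters.** In the uncut chain, $n$ and its two adjacent bonds overlap pairwise. When $F_3=0$, the three overlaps are $2^{-1/2}$, $2^{-1/2}$ and $1/(2\Delta)$. The matrix with unit diagonal and the negatives of these numbers off the diagonal is indefinite for every $\Delta$, as the vector $(\sqrt2,1,1)$ shows. So the estimate of Step 2 gives nothing on the whole chain.

## 3. Sharpness

Nothing from here on is needed for Theorem 1. Let $\Gamma$ be the infimum of the gap over all $b$ and $y$.

**Proposition 2.**

(i) *If (P) fails, then $\Gamma=0$. If (P) holds, then with $\delta=1-\max(\tau_LF_3,\tau_RF_3)/\mu$,*
$$\frac{A\delta}{8}\min\{4jA,\mu\}\ \le\ \Gamma\ \le\ j\mu\delta .$$

(ii) *For signs $(+,+)$ and $B=(0,0,B_3)$ with $B_3<2jA$,*
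$$\Gamma=2j-\sqrt{4j^2\Delta^{-2}+\max(B_3,0)^2}.$$

*Proof of (i).* For the lower bound, let $t$ be the midpoint of $(p,\frac{1+A}2)$. Then
$$t-p=\tfrac{1+A}2-t=A\delta/4,\qquad t\ge\tfrac12,\qquad t+p\le2.$$
By (1), $\gamma\ge A^2\delta/4$, and Theorem 1 gives the claim.

Now drop the assumption (P). The calculation in (c) and the first identity in (5) show that $K\ge0$ and that $K\Omega(\eta)=0$ for every unit vector $\eta$. In particular $H+j\mu\ge0$.

Choose an arm whose sign $\tau$ maximizes $\tau F_3$, and let its length tend to infinity. Let $\phi={\downarrow}$ if $\tau=1$, and $\phi={\uparrow}$ if $\tau=-1$. The expectation of $H+j\mu$ in $\Omega(\phi)$ is $j(\mu-\tau F_3)$. If $\eta$ is not a multiple of $\phi$, then $\langle\eta_x,\phi\rangle\to0$ along the arm, so $\langle\Omega(\eta),\Omega(\phi)\rangle\to0$.

If (P) holds, then $\chi$ is not a multiple of $\phi$. So $\Omega(\phi)$ is asymptotically orthogonal to the ground state, and the variational principle gives $\Gamma\le j\mu\delta$.

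If (P) fails, then $\Omega(\phi)$ is a ground state. Use $\Omega(\eta)$ as the trial vector. Its excess energy is independent of the length and tends to $0$ as $\eta\to\phi$. Hence $\Gamma=0$.

*Proof of (ii).* Here $\mu=2jA-B_3$, $p=\frac{1-A}2$, and the ground state $\Omega$ has all spins up. Put
$$w=\frac{\max(B_3,0)}{2j},\qquad R=\sqrt{\Delta^{-2}+w^2},\qquad t=\frac{R+w}2 .$$
Then $p<t<1-p$ and $1/(4\Delta^2t)=t-w$, so $\gamma=1-R$. Also
$$(1-p-t)(t+p)=\frac1{4\Delta^2}+At-t^2=(A-w)t.$$
By (1), this gives $\gamma=(A-w)\frac{t-p}{t+p}$. Since $\mu\ge2j(A-w)$, Theorem 1 yields $\Gamma\ge2j(1-R)$.

For the reverse inequality, use the vectors $\sum_xf(x)S_x^-\Omega$, which are orthogonal to $\Omega$. When $f$ vanishes near the ends of the chain, $H+j\mu$ acts on them by
$$f(x)\mapsto2jf(x)-\frac j\Delta\big(f(x-1)+f(x+1)\big)-B_3\,\mathbf 1_{x=y}\,f(x).$$
Take $f(x)=\big(\Delta(R-w)\big)^{|x-y|}$. For $B_3>0$ this is an eigenvector in $\ell^2(\mathbb Z)$ with eigenvalue $2j(1-R)$. For $B_3\le0$ it is constant. In both cases its truncations to $|x-y|\le\ell$ have Rayleigh quotients tending to $2j(1-R)$ as $\ell\to\infty$. ∎

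**Comparison with [CNS].** For $j=\frac12$, Section II of [CNS] conjectures that the gap in case 3 is
$$1-\sqrt{\Delta^{-2}+B_3^2}+\tfrac12(|B_3|-B_3).$$
Proposition 2 proves this for $0\le B_3\le A$. For $B_3<0$ it shows that the correct value is $1-\Delta^{-1}$. For general spin the critical field is $2jA$; the value $A/(2j)$ printed in [CNS] agrees with it at $j=\frac12$.

The explicit bound of [CNS, Proposition III.8] is $g_3(1-\sqrt{1-A})^2$, where $g_3$ is the three-site gap. It also follows from (ii). Flipping one end spin, or all spins, shows that $g_3\le\min\{1,A-B_3\}$. Concavity in $B_3$ gives $\Gamma\ge(1-\Delta^{-1})\min\{1,A-B_3\}$. Finally, $1-\Delta^{-1}\ge(1-\sqrt{1-A})^2$.

## 4. The martingale inequality

Our proof bypasses the abstract inequality [CNS, Theorem III.2], due to Nachtergaele [N]. That inequality also has a very short proof. The triangle inequality in $\ell^2$ replaces the two-parameter optimization of [CNS] and the induction of [SS]. The constants in this section are not new.

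Let $h_0,\dots,h_N\ge0$ act on a finite-dimensional Hilbert space. Let $G_i$ project onto $\ker h_i$, and let $Q_i$ project onto $\ker(h_0+\dots+h_i)$, with $Q_{-1}=Q_{-2}=1$. The differences $E_i=Q_{i-1}-Q_i$ are mutually orthogonal projections with sum $1-Q_N$. We have shifted the indices of [CNS] so that this sum telescopes.

**Theorem 3.** *Let $\gamma>0$ and $0\le\epsilon<1/\sqrt2$. Suppose that, for all $i$,*
$$h_i\ge\gamma(1-G_i),\qquad\|G_iE_i\|\le\epsilon,\qquad[G_i,Q_{i-2}]=0 .$$
*Then $\sum_ih_i\ge\gamma(1-\sqrt2\,\epsilon)^2(1-Q_N)$.*

The commutation relation holds whenever the support of $h_i$ is disjoint from those of $h_0,\dots,h_{i-2}$, as for consecutive intervals of a chain. It is invoked at the start of the proof in [CNS], though not listed there as a hypothesis. The appendix shows that it cannot be omitted.

*Proof.* Fix $\psi$, and put $a_i=\|E_i\psi\|$ and $d_i=\|(1-G_i)\psi\|$. Since $G_iQ_i=Q_i$, the projection $G_i$ commutes with $Q_{i-2}-Q_i=E_{i-1}+E_i$. Hence
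$$E_i=E_i(1-G_i)+E_iG_i(E_{i-1}+E_i),\qquad\text{so}\qquad a_i\le d_i+\epsilon\sqrt{a_{i-1}^2+a_i^2}.$$
The triangle inequality in $\ell^2$ gives $\|a\|\le\|d\|+\sqrt2\,\epsilon\|a\|$. Since $\|a\|=\|(1-Q_N)\psi\|$ and $\gamma\|d\|^2\le\sum_i\langle\psi,h_i\psi\rangle$, the theorem follows. ∎

The same ending gives the better constant $\gamma(c-\epsilon)^2$ of [SS], where $c=\sqrt{1-\epsilon^2}$. It suffices to prove their pointwise estimate $d_i\ge ca_i-\epsilon a_{i-1}$. Assume $a_i\neq0$, and let $v$ be the unit vector along $(1-G_i)E_i\psi$. Then $v=E_{i-1}v+E_iv$ and $\langle v,E_i\psi\rangle=\|(1-G_i)E_i\psi\|\ge ca_i$. So $\|E_iv\|\ge c$ and $\|E_{i-1}v\|\le\epsilon$. Therefore $d_i\ge|\langle v,\psi\rangle|\ge ca_i-\epsilon a_{i-1}$.

## Appendix: the commutation hypothesis in Theorem 3 is needed

Without this hypothesis, Theorem 3 fails even for nearest-neighbour projections on a spin-½ chain, listed alternately to the right and left as in [CNS, Definition III.3]. Theorem 1 shows that the conclusions of [CNS] about the uniform XXZ gap are unaffected.

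Let $M$ be large, let $\rho=e^{-1/M}$, and let $f_0,\dots,f_M$ be an orthonormal basis of $\mathbb C^{M+1}$, with $f_{-1}=0$. Set $\theta_0=\pi/2$ and $\theta_i=\arctan(\rho\sin\theta_{i-1})$. Define a basis of unit vectors by
$$v_0=f_0,\qquad v_{i+1}=\frac{f_{i+1}-\rho(\cos\theta_i\,f_{i-1}+\sin\theta_i\,f_i)}{\sqrt{1+\rho^2}} .$$
Then $v_{i+1}\perp v_k$ for $k\le i-2$ and for $k=i\ge1$. So in the list $\dots,v_4,v_2,v_0,v_1,v_3,\dots$ only neighbours overlap. Gram–Schmidt along this list gives an orthonormal basis of "sites" in which each $v_i$ lives on at most two adjacent sites.

Let $h_i$ be the fermionic number operator of the mode $v_i$. By the Jordan–Wigner transformation it is a nearest-neighbour projection on a spin-½ chain, so $\gamma=1$. The vacuum is the only ground state of $\sum_ih_i$.

On the range of $E_i$, the modes $f_0,\dots,f_{i-1}$ are empty and $f_i$ is occupied. Hence $E_ih_iE_i=(1+\rho^2)^{-1}E_i$ for $i\ge1$, and we may take $\epsilon=\rho/\sqrt{1+\rho^2}<1/\sqrt2$. The conclusion of Theorem 3 would give a gap of at least $(1-\sqrt2\,\epsilon)^2\sim(2M)^{-2}$.

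Now take the one-particle vector $z=\sum_iz_if_i$ defined by
$$z_{-1}=0,\qquad z_0=1,\qquad z_{i+1}=\rho(\cos\theta_i\,z_{i-1}+\sin\theta_i\,z_i).$$
It is orthogonal to $v_1,\dots,v_M$, so $\sum_i\langle z,h_iz\rangle=1$. For $1\le i<M$, induction gives
$$\sin^{-2}\theta_i=\sum_{k=0}^i\rho^{-2k}\in[2,e^2M].$$
So for large $M$ we have $\rho(\cos\theta_i+\sin\theta_i)\ge1+c_1M^{-1/2}$, with an absolute constant $c_1>0$. Thus $z_{i+1}\ge(1+c_1M^{-1/2})\min(z_{i-1},z_i)$, and $\|z\|^2\ge e^{c_2\sqrt M}$ for an absolute constant $c_2>0$. The gap is therefore at most $e^{-c_2\sqrt M}$, which is below the claimed bound for large $M$.
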